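\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ot}{\otimes}
\newcommand{\co}{\colon}
\newcommand{\pa}{\partial}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\head}{head}

\title{Soergel's conjecture for general realizations is undecidable}
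\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soergel's conjecture says that, for a reflection faithful realization in characteristic zero, the indecomposable Soergel bimodules categorify the Kazhdan--Lusztig basis. Elias and Williamson proved it under a positivity assumption. We prove that no algorithm decides whether it holds for a given realization over $\Q$, even when the Coxeter group is fixed. In fact, every recursively enumerable set is the set of parameters at which the conjecture fails, in a family where only one entry of the Cartan matrix varies.
\end{abstract}

\maketitle

\section{Introduction}

We show that the twisted Leibniz rule, iterated inside a Soergel bimodule, can evaluate an arbitrary Diophantine polynomial. It follows that the realizations which satisfy Soergel's conjecture admit no effective classification.

\subsection{}
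Let $(W,S)$ be a Coxeter system and $\Bbbk$ a field of characteristic zero. A \emph{realization} \cite[\S 3.1]{EW16} is a representation $V$ of $W$ with roots $\alpha_r\in V$ and coroots $\alpha_r^\vee\in V^*$, such that $r\in S$ acts by $x\mapsto x-\alpha_r^\vee(x)\alpha_r$. Its \emph{Cartan matrix} has entries $a_{cr}=\alpha_c^\vee(\alpha_r)$. It is \emph{reflection faithful} if it is faithful and the only elements whose fixed space is a hyperplane are the reflections. Such a realization is an SW-realization in the sense of Elias, Ko, Libedinsky and Patimo \cite{Atomic}.

For these realizations Soergel \cite{Soe07} constructed indecomposable bimodules $B_w$ over $R=\Sym V$, whose characters $\ch(B_w)$ form a basis of the Hecke algebra. Call $w\in W$ \emph{good} if $\ch(B_w)$ is the Kazhdan--Lusztig element $b_w$. \emph{Soergel's conjecture} for $V$ is the statement that every $w$ is good. It was proposed for all reflection faithful representations over $\mathbb C$ \cite[Vermutung 1.13]{Soe07}. Elias and Williamson \cite{EW14} proved it by Hodge theory for real realizations satisfying a positivity condition, which suffices for the applications to Kazhdan--Lusztig polynomials. Elias and Libedinsky \cite[\S 1.2]{EL17} asked which elements are good in a general realization.

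\subsection{}
Our main result is the following. We write $\N=\{0,1,2,\ldots\}$.

\begin{lettertheorem}\label{thm:A}
From a polynomial $P\in\Z[z_1,\ldots,z_k]$ one can construct a Coxeter system $(W,S)$ and reflection faithful realizations $V_n$ over $\Q$, for $n\in\Z$, with these properties.
\begin{enumerate}
\item One pair of simple reflections commutes, and every other pair generates an infinite group.
\item One entry of the Cartan matrix of $V_n$ is an affine function of $n$, and the other entries do not depend on $n$.
\item Soergel's conjecture fails for $V_n$ if and only if $n=P(z)$ for some $z\in\N^k$.
\end{enumerate}
The same holds after extending scalars to any field of characteristic zero.
\end{lettertheorem}

Most of the work lies in showing that \emph{every} element of $W$ is good when $n$ is not a value of $P$. Hodge theory is not available here, and we use $p$-adic estimates in its place. Together with the solution of Hilbert's tenth problem, Theorem \ref{thm:A} gives our second result.

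\begin{lettertheorem}\label{thm:B}
For every recursively enumerable set $X\subset\N$ there is a family as in Theorem \ref{thm:A} such that, for $n\in\N$, Soergel's conjecture fails for $V_n$ exactly when $n\in X$. In particular, there is a single Coxeter system with the following properties.
\begin{enumerate}
\item No algorithm decides whether Soergel's conjecture holds for a given reflection faithful realization over $\Q$.
\item When the conjecture fails, the length of a shortest counterexample is not bounded by any computable function of the realization.
\item For each recursively axiomatized theory whose arithmetical theorems are true, there is such a realization for which the conjecture is true but unprovable in that theory.
\end{enumerate}
\end{lettertheorem}

Whether a given element is good is decided by the ranks of finitely many local intersection forms. So the failure set of any computable family of rational realizations is recursively enumerable, and Theorem \ref{thm:B} says that this is the only constraint.

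\subsection{}
The closest earlier work is \cite{EL17}, which builds on \cite{Dyer,Fiebig,Eli16}. It treats universal Coxeter groups, where every pair of simple reflections generates an infinite group. There, goodness is governed by two-colored quantum binomial coefficients, so it can be read from the $2\times2$ principal submatrices of the Cartan matrix. Theorem \ref{thm:A} shows that a single commutation relation rules out any answer of this kind.

Placing products of matrices inside local intersection forms by means of Demazure operators is an idea of Williamson \cite{Wil17}, who used it to find large torsion primes in type $A$. Elias, Rogel and Tubbenhauer \cite{ERT} computed local intersection forms and categorical dimensions by partial traces. Our bimodule arguments take place in the singular calculus of \cite{ESW,Leaves,Atomic}, one aim of which is to compute such forms. The calculations modulo $v$ in \S\ref{s.KL} resemble those made for lowest two-sided cells in \cite{Xie,Gao}.

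\begin{rem}
Some off-diagonal entries of our Cartan matrices equal $1/p$ for a prime $p$. They are not generalized Cartan matrices, and we claim nothing about finite or affine Weyl groups.
\end{rem}

\subsection{}
Here is the plan. In \S\ref{s.KL} and \S\ref{s.forms} we reduce Soergel's conjecture, for our groups, to conditions on some numbers indexed by words in $S$. These numbers are computed one letter at a time. In \S\ref{s.real} we build a Cartan matrix with $p$-adically large entries, for which a few ``legal'' words enumerate the values of $P$. In \S\ref{s.proof} we show that a word which stops being legal acquires a dominant term, which never cancels afterwards. The only numbers which can vanish are then nonzero multiples of $P(z)-n$.

\section{Examples and remarks}\label{s.ex}

\subsection{Notation}
Throughout, $S=I\sqcup A$ with $I=\{s,t\}$. We have $m_{st}=2$, and $m_{cr}=\infty$ for every other pair of distinct simple reflections. We set $Y=st$ and abbreviate $e_r=\alpha_r^\vee$. The symbol $\chi(\cdot)$ is $1$ if its argument is true and $0$ otherwise.

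The group $W$ is the free product of $W_I$ and the groups $\{1,r\}$ for $r\in A$. Each element is uniquely a product of \emph{syllables}, that is, of nontrivial elements of the factors, with neighbors taken from different factors. The syllables $s,t,Y$ are called \emph{$I$-syllables}. We write $x|y$ for $xy$ when its syllables are those of $x$ followed by those of $y$.

\begin{defn}
An element is \emph{rigid} if $Y$ is not one of its syllables. We then identify it with its unique reduced word. A rigid element is \emph{admissible} if it does not begin with $s$ or $t$; the identity is admissible. It is \emph{inner} if it begins and ends with letters of $A$. An inner word is \emph{symmetric} if it has the form $u\,r\,r'\,u^{-1}$, of length $2\ell(u)+2$, with $r,r'\in S$.

For admissible $u\ne1$, let $u^-$ be $u$ without its last letter. An admissible word $ur$ with last letter $r$ \emph{returns} if $u\neq1$ and $r$ is a right descent of $Yu^-$.
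\end{defn}

\subsection{Examples}
These are special cases of the computation in \S\ref{s.forms}.

\begin{ex}
Let $r\ne r'$ lie in $A$. The bimodule $B_sB_tB_rB_{r'}B_sB_t$ has character $b_{Yrr'Y}+b_Y$. It has $B_Y$ as a summand if and only if
\[\pa_s\pa_t(\alpha_r\alpha_{r'})=a_{sr}a_{tr'}+a_{sr'}a_{tr}\ne0.\]
This is automatic for negative Cartan entries, but not in general.
\end{ex}

\begin{ex}
Let $c_1,\ldots,c_l,r,r'$ be distinct letters of $A$, and $u=c_1\cdots c_l$. The number attached to $Yurr'u^{-1}Y$ is
\[\pa_s\pa_t\circ(\alpha_{c_1}\pa_{c_1})\circ\cdots\circ(\alpha_{c_l}\pa_{c_l})\,(\alpha_r\alpha_{r'}).\]
Note that $\alpha_c\pa_c=1-c$.
\end{ex}

\subsection{The transposed Leibniz rule}
We will read such expressions from left to right. For $\varphi,\psi\in V^*$, let $\varphi\psi$ be the linear form on $\Sym^2V$ sending $xy$ to $\pair{\varphi,x}\pair{\psi,y}+\pair{\varphi,y}\pair{\psi,x}$. For instance, $\pa_s\pa_t=e_se_t$.

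\begin{lem}
Let $c\in S$ and $\varphi\in V^*$. Put $\eta_r=\pair{\varphi,\alpha_r}/a_{cr}$ whenever $a_{cr}\neq0$. Then
\begin{align}
(e_c\varphi)\circ(1-r)&=a_{cr}\,e_r\bigl(\varphi+\eta_r(e_c-a_{cr}e_r)\bigr),\label{eq:step}\\
(e_c\varphi)(\alpha_r\alpha_{r'})&=a_{cr}a_{cr'}(\eta_r+\eta_{r'}).\label{eq:test}
\end{align}
\end{lem}

\begin{proof}
For \eqref{eq:step}, expand $(e_c\varphi)\circ r=(e_c-a_{cr}e_r)(\varphi-\pair{\varphi,\alpha_r}e_r)$. Equation \eqref{eq:test} is the definition.
\end{proof}

\section{The Kazhdan--Lusztig basis}\label{s.KL}

\subsection{Multiplication rules}
Let $\{\delta_w\}$ be the standard basis of the Hecke algebra, with $\delta_r^2=1+(v^{-1}-v)\delta_r$ and $b_r=\delta_r+v$. Put $[2]=v+v^{-1}$, and let $\Lambda$ be the $\Z[v]$-span of the $\delta_w$. Two bar-invariant elements which agree modulo $v\Lambda$ are equal.

Suppose $wc<w$ and $m_{cr}=\infty$. No element has both $c$ and $r$ as right descents, so the multiplication rule and \cite[(2.3.e)]{KL} give
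\begin{equation}\label{eq:mult}
b_wb_r=b_{wr}+\chi(wcr<wc)\,b_{wc}.
\end{equation}
In particular, if $ur$ is admissible with last letter $r$, then
\begin{equation}\label{eq:return}
b_{Yu}b_r=b_{Yur}+\chi(ur\text{ returns})\,b_{Yu^-}.
\end{equation}
If $x$ is minimal in $xW_{\{c,r\}}$ and $D=crc\cdots$ is nontrivial, induction using \eqref{eq:mult} gives
\begin{equation}\label{eq:string}
b_{xc}\,b_D=[2]\,b_{xD}.
\end{equation}
The mirror images of these formulas hold too.

\begin{lem}\label{lem:order}
Suppose that $x$ does not begin, and $y$ does not end, with an $I$-syllable.
\begin{enumerate}
\item The element $v^2b_Y\delta_x\delta_yb_Y$ lies in $\Lambda$.
\item Suppose $x$ or $y$ is rigid. Modulo $v\Lambda$, this element is $\delta_Y$ if $y=x^{-1}$, is $\delta_{Yy'Y}$ if $y=x^{-1}|Y|y'$, is $\delta_{Yx'Y}$ if $x=x'|Y|y^{-1}$, and is zero otherwise.
\item If $z$ is rigid, $b_Y\delta_x\delta_z$ is a $v^{-1}\Z[v]$-combination of elements $b_Y\delta_{x'}$, where $x'$ does not begin with an $I$-syllable.
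\end{enumerate}
\end{lem}

\begin{proof}
Write $x=x_1|w$ and $y=w^{-1}|y_1$ with $w$ as long as possible. Then
\[\delta_x\delta_y=\delta_{x_1}\delta_{y_1}+\sum_{w=w_1|g|w_2}\delta_{x_1w_1}(\delta_g^2-1)\delta_{w_1^{-1}y_1},\]
where $g$ runs over the syllables of $w$. Now $\delta_g^2-1$ is a $v^{-\ell(g)}\Z[v]$-combination of the $\delta_{g'}$, with $g'\ne1$ in the factor of $g$. So the term indexed by $g$ only involves elements which begin and end in $A$. It lies in $v^{-\ell(g)}\Lambda$ after multiplication by $b_Y$ on both sides.

Consider $b_Y\delta_{x_1}\delta_{y_1}b_Y$. If $x_1,y_1\ne1$, the two syllables which meet are distinct, and the same reasoning places this term in $v^{-1}\Lambda$. If $x_1=y_1=1$, it is $[2]^2b_Y$. If just one of them is trivial, use $b_Y\delta_g=\delta_gb_Y=v^{-\ell(g)}b_Y$ for an $I$-syllable $g$. This proves (1) and (2). The same expansion of $\delta_x\delta_z$ proves (3).
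\end{proof}

For inner words $q_1,\ldots,q_l$, write $b(q_1,\ldots,q_l)=b_{Yq_1Y\cdots Yq_lY}$. The empty sequence gives $b_Y$.

\begin{prop}\label{prop:fusion}
For $l\geq1$ and inner words $q_1,\ldots,q_l,q$ we have
\[[2]^{-2}\,b(q_1,\ldots,q_l)\,b(q)=b(q_1,\ldots,q_l,q)+\chi(q_l=q^{-1})\,b(q_1,\ldots,q_{l-1}).\]
\end{prop}

\begin{proof}
Each factor on the left has the form $h\,b_Y+\sum_xh_x\,b_Y\delta_xb_Y$, with $x$ beginning and ending in $A$. The top coefficient is $1$ and the others lie in $v\Z[v]$. We have
\[[2]^{-2}(b_Y\delta_xb_Y)(b_Y\delta_yb_Y)=b_Y\delta_x(\delta_Y+v\delta_s+v\delta_t+v^2)\delta_yb_Y,\]
which lies in $\Lambda$ by Lemma \ref{lem:order}(1). So only the top terms matter modulo $v\Lambda$. Lemma \ref{lem:order}(2) evaluates their product, and we conclude by bar-invariance.
\end{proof}

\subsection{Inner words}
Let $q=r_1\cdots r_\ell$ be inner. Put $r_0=r_2$ if $\ell\ge2$ and $r_2\in I$, and $r_0=s$ otherwise. Likewise put $r_{\ell+1}=r_{\ell-1}$ if $\ell\ge2$ and $r_{\ell-1}\in I$, and $r_{\ell+1}=s$ otherwise. With $\bar s=t$ and $\bar t=s$, define
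\[\pi_q=b_{\bar r_0}\,b_{r_0qr_{\ell+1}}\,b_{\bar r_{\ell+1}}.\]
By the choice of $r_0$, the recursions \eqref{eq:mult} and \eqref{eq:return} match, so that
\begin{equation}\label{eq:hat}
b_{\bar r_0}\,b_{r_0\cdots r_i}=b_{Yr_1\cdots r_i}\qquad(0\le i\le\ell+1).
\end{equation}

Let $D=r_i\cdots r_j$ be the maximal two-letter segment of $r_0\cdots r_{\ell+1}$ containing the positions $\lfloor\ell/2\rfloor$ and $\lfloor\ell/2\rfloor+1$. Put $w=Yr_1\cdots r_i$ and $w'=r_j\cdots r_\ell Y$. Applying \eqref{eq:string} to each maximal two-letter segment, and then \eqref{eq:hat} and its mirror image, we obtain
\begin{equation}\label{eq:three}
[2]^2\pi_q=b_w\,b_D\,b_{w'}.
\end{equation}

\begin{prop}\label{prop:pi}
We have $\pi_q=b_{YqY}+\chi(q\text{ is symmetric})\,b_Y$.
\end{prop}

\begin{proof}
We compute modulo $v\Lambda$. The choices of $D$ and $r_0$ give
\begin{equation}\label{eq:maximal}
2i\le\ell+1,\qquad i<\ell,\qquad r_{i-1}\ne r_{i+1}\text{ if }i\ge1,\qquad r_2\in A\text{ if }i=1.
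\end{equation}
The mirror images of these conditions hold for $j$.

Let $z=r_{i+1}\cdots r_{j-1}$. Then $b_D=b_{r_i}\delta_zb_{r_j}+v^2b_{D'}$, where $D'=r_i\cdots r_{j-2}$ and the last term is absent if $z=1$. By \eqref{eq:string}, that term contributes $v^2[2]^{-1}b_{Yr_1\cdots r_{j-2}}b_{w'}$ to $\pi_q$. This lies in $v\Lambda$ by Lemma \ref{lem:order}(1). Hence $\pi_q\equiv b_w\delta_zb_{w'}$.

Write $b_w=\sum h_xb_Y\delta_x$ and $b_{w'}=\sum h'_y\delta_yb_Y$, with $x,y$ as in Lemma \ref{lem:order}. The \emph{top} elements $r_1\cdots r_i$ and $r_j\cdots r_\ell$ have coefficient $1$, and all other coefficients lie in $v\Z[v]$. We sort the $x$ which occur into three types.
\begin{itemize}
\item \emph{Type 0}: $Yxr_i<Yx$. Then the last syllable of $x$ contains $r_i$, or else $x=1$ and $r_i\in I$. The top element has this type.
\item \emph{Type 1}: $i\geq1$ and $x=r_1\cdots r_{i-1}$. Then $h_x=v$.
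\item \emph{Type 2}: the rest. Then $h_x=vh_{xr_i}\in v^2\Z[v]$ and $\ell(x)\le i-2$.
\end{itemize}
Types for $y$ are defined symmetrically. We examine the term $h_xh'_y\,b_Y\delta_x\delta_z\delta_yb_Y$.

If $x$ and $y$ both have type 2, the term lies in $v^4\cdot v^{-3}\Lambda$ by Lemma \ref{lem:order}(1) and (3). By symmetry we may now assume that the type of $y$ is at most $1$, and at most the type of $x$. By the mirror image of \eqref{eq:maximal}, the product $zy$ is reduced and does not end with an $I$-syllable. So Lemma \ref{lem:order} applies to the pair $(x,zy)$, and we may assume $h_xh'_y\notin v^3\Z[v]$. Four cases remain.

\emph{Both have type 0.} Then $xzy=x|z|y$ begins and ends in $A$. The top pair contributes $\delta_{YqY}$, and the other pairs contribute nothing.

\emph{$x$ has type 2.} Then $y$ is top, so $zy=r_{i+1}\cdots r_\ell$ is rigid of length $\ell-i>\ell(x)$. There is no contribution, by Lemma \ref{lem:order}(2).

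\emph{$x$ has type 1 and $y$ is top.} Then $xzy$ is $q$ with $r_i$ deleted. By \eqref{eq:maximal} this word is reduced, and begins and ends in $A$. There is no contribution.

\emph{$x$ has type 1 and $y$ is not top.} Since $x$ is rigid, a contribution requires $zy=x^{-1}$ or $zy=x^{-1}|Y|y'$. By \eqref{eq:maximal}, this is impossible if $zy$ has a first syllable containing $r_{i+1}$. Hence $z=1$, and either $y=1$ has type 0, or $y$ has type 1. The first option forces $x=1$, so $i=1$ and $r_2\in I$, against \eqref{eq:maximal}. In the second, $y$ is rigid, so $y=x^{-1}$ and $q$ is symmetric.

Conversely, if $q$ is symmetric then $D$ consists of its two middle letters, and this last pair occurs and contributes $\delta_Y$.
\end{proof}

\section{Local intersection forms}\label{s.forms}

In this section $V$ is reflection faithful, over a field of characteristic zero.

\subsection{Singular Soergel bimodules}
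We use the following results of \cite[\S\S 5--6]{Soe07} and \cite[\S 7]{Wil11}. The character of $B_w$ is bar-invariant and lies in $\delta_w+\sum_{y<w}\N[v^{\pm1}]\delta_y$. For finitary $J,K\subset S$, the indecomposable singular Soergel $(R^J,R^K)$-bimodules are indexed, up to shift, by double cosets. Each one induces to the $R$-bimodule $B_w$, where $w$ is maximal in its coset. We normalize characters so that it has character $\ch(B_w)$. For our group, one then has
\[\ch(M\ot_{R^K}N)=[2]^{-|K|}\ch(M)\ch(N).\]
Characters determine singular Soergel bimodules up to isomorphism. By the Hom formula, the degree zero maps between bimodules with characters $b_x$ and $b_y$ form a space of dimension $\chi(x=y)$.

\begin{lem}\label{lem:good}
If a singular Soergel bimodule has character $[2]^jb_w$, then $w$ is good.
\end{lem}

\begin{proof}
The induced $R$-bimodule contains $B_w$ with graded multiplicity $[2]^j$. So $[2]^j\ch(B_w)\le[2]^jb_w$ coefficientwise in the standard basis. Comparing lowest powers of $v$ gives $\ch(B_w)\in\delta_w+v\Lambda$.
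\end{proof}

\subsection{Loops}
The Frobenius extensions $R^K\subset R^J$ give each singular Bott--Samelson bimodule a biadjoint. The diagrams of \cite{ESW} are invariant under isotopy, and they span all morphisms by the main theorem of \cite{Leaves}. So the two rotations of any morphism by $180$ degrees agree. It follows that each singular Soergel $(R^J,R^K)$-bimodule $M$ has a biadjoint $M^\vee$. If $\ch(M)=b_w$ then $\ch(M^\vee)=b_{w^{-1}}$. The cup $R^J\to M\ot M^\vee$ and the cap in the other direction both have degree $|K|-|J|$.

For $f\in\End(M)$ and $x\in R^K$, let $\lambda_M(f;x)\in R^J$ be the value of the closed $M$-loop which carries $f$ and encloses $x$. We write $\lambda_M(x)$ when $f=\id$. Sliding a morphism around the loop gives
\begin{equation}\label{eq:cyclic}
\lambda_M(gf;x)=\lambda_N(fg;x)\qquad(f\co M\to N,\ g\co N\to M).
\end{equation}
Thus $\lambda_M$ is additive and depends only on the isomorphism class of $M$ up to shift. Nesting loops gives $\lambda_{M\ot N}=\lambda_M\circ\lambda_N$.

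The loop of $R$ is $\pa_{w_J}$ when $R$ is viewed as an $(R^J,R)$-bimodule. It is multiplication by $\prod_{r\in J}\alpha_r$ when $R$ is viewed as an $(R,R^J)$-bimodule. In particular $\lambda_{B_r}=1-r$. Let $\beta$ be the action of the Hecke algebra on $R$ with $\beta(v)=1$ and $\beta(b_r)=1-r$. We conclude that
\begin{equation}\label{eq:beta}
\lambda_B=\beta(\ch B)\quad\text{for every Soergel $R$-bimodule }B.
\end{equation}

\begin{lem}\label{lem:JW}
Let $F$ be a singular Soergel $(R^J,R^K)$-bimodule with $|J|=|K|$. Suppose the scalar $\lambda_F(1)\lambda_{F^\vee}(1)$ is not an algebraic integer. Then there are singular Soergel bimodules $F_0=R^J$, $F_1=F$, $F_2,\ldots$ such that, for $j\geq1$, the sum $F_{j+1}\oplus F_{j-1}$ is isomorphic to $F_j\ot F^\vee$ if $j$ is odd and to $F_j\ot F$ if $j$ is even.
\end{lem}

\begin{proof}
The cups and caps have degree zero. They define a functor from the two-colored Temperley--Lieb category with these two loop values. Up to a sign and a possible factor of one loop value, each two-colored quantum number is a monic integer polynomial in their product, so it is nonzero. Hence all Jones--Wenzl projectors exist \cite{Eli16,EL17}, and we take their images.
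\end{proof}

\subsection{The relevant numbers}
Assume from now on that $a_{cr}a_{rc}$ is not an algebraic integer whenever $m_{cr}=\infty$.

\begin{defn}\label{def:tau}
We attach to admissible words some linear forms $\tau$ on $\Sym^2V$ and $\gamma$ on $V$, starting with $\tau_1=e_se_t$. If $ur$ does not return, put
\[\tau_{ur}=\tau_u\circ(1-r),\qquad\gamma_{ur}(x)=\tau_u(\alpha_rx).\]
If $ur$ returns and $c$ is the last letter of $u$, put
\begin{gather*}
\kappa_{ur}=a_{rc}-\chi(u\text{ returns})\,\kappa_u^{-1},\\
\tau_{ur}=\tau_u\circ(1-r)-\tau_{u^-},\qquad\gamma_{ur}(x)=\tau_u(\alpha_rx)-\kappa_{ur}^{-1}\gamma_u(x).
\end{gather*}
Up to sign, $\kappa_{ur}$ is a ratio of two-colored quantum numbers, so it is nonzero. For an inner word $q$ of length $\ell$, put
\begin{equation}\label{eq:dim}
\dim(q)=\tau_q(\alpha_s\alpha_t)-\tfrac12\chi(qr_{\ell+1}\text{ returns})\,\tau_{q^-}(\alpha_s\alpha_t)-\chi(q\text{ is symmetric}).
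\end{equation}
\end{defn}

By \eqref{eq:return} we have $\beta(b_{Yu})=\alpha_s\alpha_t\,\tau_u$ on $\Sym^2V$. Since $\pi_q=b_{Yqr_{\ell+1}}b_{\bar r_{\ell+1}}$ by \eqref{eq:hat}, Proposition \ref{prop:pi} then gives
\begin{equation}\label{eq:dimbeta}
\beta(b_{YqY})(\alpha_s\alpha_t)=4\dim(q)\,\alpha_s\alpha_t.
\end{equation}

The next lemma is a form of the Jones--Wenzl recursion, as used in \cite{EL17}.

\begin{lem}\label{lem:Z}
For each admissible $u$ there is a singular Soergel $(R^I,R)$-bimodule $Z_u$ with character $b_{Yu}$. For $u\ne1$ there are nonzero maps $f_u\co Z_{u^-}\to Z_u$ and $g_u\co Z_u\to Z_{u^-}$ of degree one, such that $\lambda_{Z_{u^-}}(g_uf_u;x)=\gamma_u(x)$ for $x\in V$.
\end{lem}

\begin{proof}
We suppress the standard grading shifts. Let $Z_1=R$. We construct $Z_{ur}$ as $Z'_{ur}\ot_{R^r}R$, where $Z'_{ur}$ is a summand of $Z_u$ as an $(R^I,R^r)$-bimodule. Then $Z_{ur}$ is a summand of $Z_u\ot B_r$, and the two dots $R\rightleftarrows B_r$ induce $f_{ur}$ and $g_{ur}$. Let $\iota\co Z'_{ur}\to Z_{ur}$ and $\pa\co Z_{ur}\to Z'_{ur}$ be induced by $R^r\subset R$ and by $\pa_r$. Then $g_{ur}\iota$ and $\pa f_{ur}$ are the inclusion and projection of $Z'_{ur}$. In particular $f_{ur}$ and $g_{ur}$ are nonzero, and $\pa f_{ur}g_{ur}\iota=\id$. We prove along the way that
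\begin{equation}\label{eq:gf}
g_{ur}f_{ur}=\alpha_r-\chi(ur\text{ returns})\,\kappa_{ur}^{-1}f_ug_u,
\end{equation}
where $\alpha_r$ acts on the right of $Z_u$.

If $ur$ does not return, take $Z'_{ur}=Z_u$. If it returns, then $Z_{u^-}=Z'\ot_{R^r}R$, where $Z'=Z'_{u^-}$, or $Z'=R^r$ when $u^-=1$. By \eqref{eq:gf} for $u$, the endomorphism $\pa g_uf_u\iota$ of $Z'$ is the scalar $\kappa_{ur}$. Let $Z'_{ur}$ be the image of the idempotent $1-\kappa_{ur}^{-1}f_u\iota\pa g_u$. Placing dots above and below this idempotent gives \eqref{eq:gf}. In both cases the character is correct by \eqref{eq:return}.

By \eqref{eq:beta}, $\lambda_{Z_u}$ restricts to $\tau_u$ on $\Sym^2V$. The last assertion follows by induction from \eqref{eq:gf} and \eqref{eq:cyclic}.
\end{proof}

\subsection{Reduction to symmetric words}

\begin{prop}\label{prop:criterion}
Suppose that none of the numbers $a_{cr}a_{rc}$, for $m_{cr}=\infty$, and $\dim(q)\dim(q^{-1})$, for $q$ inner, is an algebraic integer. Then Soergel's conjecture holds if and only if $\gamma_{ur}(\alpha_{r'})\ne0$ for every symmetric word $urr'u^{-1}$ in which $ur'$ does not return.
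\end{prop}

\begin{proof}
Let $q=urr'u^{-1}$ be such a word. By \eqref{eq:return} and \eqref{eq:three}, the $R^I$-bimodule $M=Z_{ur}\ot B_{r'}\ot Z_u^\vee$ has character $\pi_q=b_{YqY}+b_Y$. Consider the maps
\[R^I\xrightarrow{\text{cup}}Z_u\ot Z_u^\vee\xrightarrow{f_{ur}\ot\text{dot}\ot1}M,
\qquad M\xrightarrow{g_{ur}\ot\text{dot}\ot1}Z_u\ot Z_u^\vee\xrightarrow{\text{cap}}R^I.\]
They have degree zero, and are nonzero by adjunction. Their composition is $\gamma_{ur}(\alpha_{r'})$. If this scalar is nonzero then $R^I$ splits off, and $YqY$ is good by Lemma \ref{lem:good}. Conversely, if $YqY$ is good then $R^I$ is a summand of $M$. By the Hom formula our two maps are then nonzero multiples of its inclusion and projection, so $\gamma_{ur}(\alpha_{r'})\ne0$. In particular the condition is necessary.

Now assume the condition. We treat the elements of $W$ in four steps.

\emph{Dihedral elements.} For $m_{cr}=\infty$, apply Lemma \ref{lem:JW} to $R$ as an $(R^c,R^r)$-bimodule. Its loop values are $a_{cr}$ and $a_{rc}$. By \eqref{eq:mult}, the $F_j$ have characters $b_{crc\cdots}$. So all elements of $W_{\{c,r\}}$ are good.

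\emph{The elements $YqY$.} If $q$ is not symmetric, use \eqref{eq:three}, Proposition \ref{prop:pi}, and Lemmas \ref{lem:Z} and \ref{lem:good}. If $q=urr'u^{-1}$ is symmetric, then $ur$ and $ur'$ cannot both return, since $m_{rr'}=\infty$. So the first paragraph applies to $q$ or $q^{-1}$, and goodness is preserved by inversion.

\emph{The elements $Yq_1Y\cdots Yq_lY$.} Let $F$ be the $R^I$-bimodule with character $b(q)$. The induced $R$-bimodule has loop $\alpha_s\alpha_t\,\lambda_F\circ\pa_s\pa_t$. So $\lambda_F(1)=\dim(q)$ by \eqref{eq:beta} and \eqref{eq:dimbeta}, and likewise $\lambda_{F^\vee}(1)=\dim(q^{-1})$. Lemma \ref{lem:JW} provides the $F_j$. Suppose $N$ has character $b(q_1,\ldots,q_l)$, with $l=0$ or $q_l\ne q^{-1}$. By Proposition \ref{prop:fusion}, $N\ot F_j$ has character $b(q_1,\ldots,q_l,q,q^{-1},q,\ldots)$, with $j$ new terms. Every sequence is built in this way from its maximal alternating segments.

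\emph{All other elements.} If $\ell(w)\ge2$ and $w$ has not been treated, then after inversion we may assume its last syllable is not $Y$. So $w=xD$ as in \eqref{eq:string}, with $\ell(D)\ge2$. It is good by induction on length and Lemma \ref{lem:good}.
\end{proof}

\section{The realizations}\label{s.real}

Fix $P\in\Z[z_1,\ldots,z_k]$ of degree at most $d$, with $k,d\ge1$. Let $\mu_1=1,\mu_2,\ldots,\mu_m$ be the monomials of degree at most $d$, and put $L=3m\geq6$. We take
\[A=\{o,\omega\}\sqcup\{x_{i,j}\mid1\le i\le k,\ 1\le j\le L\},\qquad T=\{o,x_{1,L},\ldots,x_{k,L}\}.\]
We identify the span of the coroots with $\Q^S$, and write $e_{i,j}$ for $e_{x_{i,j}}$. To give a Cartan matrix is to give each $\alpha_r$ as a linear form on $\Q^S$. We first choose the leading terms of these forms.

\subsection{A graph}
In $\Q^S$, put
\[g_*=e_s+e_t,\qquad g_0=g_*+e_o,\qquad g_\omega=g_0+e_\omega,\qquad g_{i,j}=g_0+e_{i,1}+\cdots+e_{i,j}.\]
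A \emph{class sum} is a vector $\sum_je_{i,j}$, where $i$ is fixed and $j$ runs over one residue class modulo $m$. Let $E$ be the quotient of $\Q^S$ by the class sums. In $E$ we have $g_{i,0}=g_{i,L}=g_0$.

We regard these vectors of $E$ as the vertices of a directed graph. Its edges are the letters of $A$:
\[o\co g_*\to g_0,\qquad\omega\co g_0\to g_\omega,\qquad x_{i,j}\co g_{i,j-1}\to g_{i,j}.\]
Thus there are $k$ cycles of length $L$ through $g_0$, and $e_c$ is the head of $c$ minus its tail. Two distinct edges \emph{meet} in at most one vertex. We also declare that $s$ and $t$ meet $o$ at $g_*$, and meet no other edge. The \emph{predecessors} of an edge are the edges which end at its tail. So $T$ is the set of predecessors of $\omega$ and of each $x_{i,1}$, while $o,s,t$ have none.

For $c\in A$, let $\Pi_c\subset E$ be the span of its endpoints. Put
\[K_s=K_t=\Span(e_s,e_t),\qquad K_o=\Span(e_s,e_t,e_o).\]
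For any other $r$, let $K_r$ be spanned by $\Pi_r$ and the differences $e_c-e_{c'}$, where $c,c'$ are predecessors of $r$.

\begin{lem}\label{lem:graph}
The following hold in $E$.
\begin{enumerate}
\item For $c\in A$ and $r\in S\setminus\{c\}$, the space $\Pi_c\cap K_r$ is spanned by the vertex at which $r$ meets $c$. It is zero if they do not meet.
\item For $r\notin\{o,s,t\}$, we have $K_o\cap K_r\subset\Q g_0$.
\item The vectors $e_s,e_t,e_o$ are independent. For $r\notin\{o,s,t\}$, so is the list formed by $e_r$, the tail of $r$, and the $e_c$ for the predecessors $c$ of $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E_0$ be the quotient of $\Q^S$ by the $k$ vectors $\sum_{j=1}^Le_{i,j}$. It has a basis formed by $e_s,e_t,g_0,g_\omega$ and the $g_{i,j}$ with $0<j<L$. A vector in the kernel of $E_0\to E$ has the form
\[\sum y_{i,j}e_{i,j}=\sum(y_{i,j}-y_{i,j+1})g_{i,j},\]
where $y_{i,j}$ is $m$-periodic in $j$. If it is nonzero, then for some $i$ the sequence $y_{i,j}$ changes value at least twice in each period. So at least five of the basis vectors $g_{i,j}$ occur, for this $i$.

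Each assertion involves at most four of them for each $i$, so it can be checked in the basis of $E_0$. The only point to observe concerns $r=\omega$ and $r=x_{i,1}$. There the differences span the same space as the vectors $g_*-g_{i',L-1}$. A nonzero combination of these involves at least two of the vertices $g_*,g_{1,L-1},\ldots,g_{k,L-1}$. No edge has two of them as endpoints, and none is an endpoint of $r$.
\end{proof}

\subsection{Leading terms}
We choose linear forms $G_r$ on $E$, for $r\in S$, such that
\begin{equation}\label{eq:G}
G_r(K_r)=0,\qquad G_r(e_c)=1\text{ for each predecessor $c$ of }r.
\end{equation}
For each $r$ these conditions define a nonempty affine space, by Lemma \ref{lem:graph}(1).

\begin{defn}
A \emph{shadow} is a pair $(c,y)\in A\times E$ of one of the following kinds:
\begin{enumerate}
\item[(i)] $(c,\head(c))$, for $c\ne\omega$;
\item[(ii)] $(c,\,g_0-G_c(e_{c'})e_c)$, for distinct $c,c'\in T$;
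\item[(iii)] $(\omega,\,g_0-e_\omega)$;
\item[(iv)] $(o,\,2e_s+e_o)$ or $(o,\,2e_t+e_o)$.
\end{enumerate}
For $r\ne c$, put $\bar\eta_r=G_r(y)/G_r(e_c)$. We call $r$ \emph{critical} if the shadow is of kind (i) and $r$ meets $c$ at $\head(c)$.
\end{defn}

\begin{lem}\label{lem:generic}
One can choose rational forms $G_r$ satisfying \eqref{eq:G} so that the following numbers are all nonzero:
\begin{enumerate}
\item $G_r(e_c)$ for $r\ne c$, except when $c\in I$ and $r\in\{o,s,t\}$;
\item $\bar\eta_r$ and $\bar\eta_r+\bar\eta_{r'}$, for every shadow $(c,y)$ and all distinct $r,r'\ne c$ with $r$ not critical;
\item $G_r(e_s+e_t)$ and $G_r(e_s)G_{r'}(e_t)+G_{r'}(e_s)G_r(e_t)$, for distinct $r,r'\in A\setminus\{o\}$;
\item $G_r(e_c+e_o)$, for $c\in I$ and $r\ne o$.
\end{enumerate}
\end{lem}

\begin{proof}
These are finitely many rational functions on a product of affine spaces. It is enough to see that none is identically zero. For (1), (3) and (4) this follows from Lemma \ref{lem:graph}, since the vectors on which $G_r$ is evaluated lie outside $K_r$, and $e_s,e_t$ are independent modulo $K_r$ for $r\in A\setminus\{o\}$.

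For a shadow of kind (i), (ii) or (iii), write $y=\head(c)+\xi e_c$. By Lemma \ref{lem:graph}(1), we have $\bar\eta_r=\xi$ if $r$ meets $c$ at its head, and $\bar\eta_r=\xi+1$ if $r$ meets $c$ at its tail. Otherwise $\bar\eta_r$ is $\xi$ plus a nonconstant function of $G_r$. Different $G_r$ vary independently, so only letters which meet $c$ need attention.

In kind (i) we have $\xi=0$, and the values in (2) are $1$ or $2$. In kind (iii) we have $\xi=-2$, and they are negative. In kind (ii), $\xi=-G_c(e_{c'})$ is not constant. Indeed, the tail of $c'$ lies outside the span of $K_c$ and the endpoints of any predecessor of $c$, by the proof of Lemma \ref{lem:graph}. Finally, in kind (iv) we have $\bar\eta_s=\bar\eta_t=1$, and every other $\bar\eta_r$ is nonconstant by Lemma \ref{lem:graph}(2).
\end{proof}

Fix such forms, and view them as forms on $\Q^S$. Fix an odd prime $p$, so large that the $G_r$ are $p$-integral and the numbers in Lemma \ref{lem:generic} are $p$-adic units. We also require that each list in Lemma \ref{lem:graph}(3), taken in $\Z^S$ together with the class sums, is independent modulo $p$. From now on $|\cdot|$ is the $p$-adic absolute value. The words \emph{unit} and \emph{$p$-integral} refer to $\Z_{(p)}$.

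\subsection{The Cartan matrix}
For $z\in\N^k$, put
\[\rho(z)=\bigl(1,\ 1+\mu_2(pz),\ \ldots,\ 1+\mu_m(pz)\bigr)\in\Z^m.\]
This is congruent to $(1,\ldots,1)$ modulo $p$. By the binomial theorem, adding $1$ to $z_i$ multiplies $\rho(z)$ by an integer matrix $M_i\equiv1\pmod p$ with first row $(1,0,\ldots,0)$. There is also an integer linear form $\theta$ with $\theta(\rho(z))=p^{d+1}P(z)$.

For $\rho\in\Q^m$ we read the index of $\rho_j$ modulo $m$, and put
\[U_{i,j}(\rho)=\sum_{l=1}^j(\rho_l-p\rho_{l+1})\,e_{i,l}\qquad(0\le j\le L).\]
For a tuple $N=(N_1,\ldots,N_k)$ of vectors in $\Q^m$, put
\[\rho^N=\rho(0)+\sum_i(M_i-1)N_i,\qquad H_N=e_s+e_t+(1-p)e_o+\sum_iU_{i,L}(N_i).\]
Note that $\rho^N_1=1$. If $N'$ is obtained from $N$ by adding $\rho^N$ to $N_i$, then
\begin{equation}\label{eq:cycle}
\rho^{N'}=M_i\rho^N,\qquad H_{N'}=H_N+U_{i,L}(\rho^N).
\end{equation}
Finally, put $\epsilon_s=2$, $\epsilon_t=4$, and $\epsilon_r=1$ for $r\in A$.

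\begin{lem}\label{lem:cartan}
For $n\in\Z$ there are linear forms $\alpha_r$ on $\Q^S$ with the following properties, where $a_{cr}=\pair{e_c,\alpha_r}$ and $N$ is arbitrary.
\begin{enumerate}
\item $a_{rr}=2$, $a_{st}=a_{ts}=0$, $a_{so}=a_{to}=-1$, and $a_{cr}=1/p$ if $c$ is a predecessor of $r$.
\item $p^{\epsilon_r}\alpha_r$ is $p$-integral and congruent to $G_r$ modulo $p$.
\item $\pair{H_N+U_{i,j-1}(\rho^N),\alpha_r}=-2\rho^N_j$ for $r=x_{i,j}$.
\item $\pair{H_N,\alpha_\omega}=\theta(\rho^N)-p^{d+1}n$.
\item $\pair{H_N,\alpha_r}=-2p$ for $r\in T$.
\end{enumerate}
Only $a_{s\omega}$ depends on $n$, and it is affine in $n$.
\end{lem}

\begin{proof}
Take $n=0$ and fix $r$. For now, impose (5) only when $r=o$. The conditions are affine in $N$. So, with (1), they prescribe $\alpha_r$ on finitely many vectors of $\Z^S$. The constant part in $N$ gives a vector congruent modulo $p$ to the tail of $r$; for $r=o$ the constant part already follows from (1). Since $M_i\equiv1$, the linear part gives vectors congruent to the class sums.

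By the choice of $p$, all these vectors are part of a basis of $\Z_{(p)}^S$. The values prescribed for $p^{\epsilon_r}\alpha_r$ are $1$ on predecessors and multiples of $p$ elsewhere. They agree modulo $p$ with those of $G_r$. We obtain (2) by letting $p^{\epsilon_r}\alpha_r$ equal $G_r$ on the remaining basis vectors.

For $r=x_{i,L}$, equations (3) and \eqref{eq:cycle} give
\[\pair{H_{N'},\alpha_r}=-2\rho_L^N+2(\rho_L^N-p)=-2p.\]
The map $N\mapsto N'$ is bijective because $M_i$ is invertible, so (5) holds. For general $n$, subtract $p^{d+1}n$ from $a_{s\omega}$.
\end{proof}

Let $V_n$ be the realization on $\Q^S\oplus\Q^S$ whose roots are the basis of the first summand, and whose coroots are the rows of the block matrix $\bigl((a_{cr})\ \ 1\bigr)$. Its coroots are independent. Call the ordered pairs $(s,o)$ and $(t,o)$ \emph{exceptional}. For $m_{cr}=\infty$, Lemma \ref{lem:generic}(1) gives
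\begin{equation}\label{eq:size}
|a_{cr}|=\begin{cases}1&\text{if $(c,r)$ is exceptional,}\\p^{\epsilon_r}&\text{otherwise,}\end{cases}
\qquad\text{and so}\qquad|a_{cr}a_{rc}|\ge p^2.
\end{equation}

\subsection{Faithfulness}
This is a standard ping-pong argument.

\begin{prop}\label{prop:faithful}
The realization $V_n$ is reflection faithful.
\end{prop}

\begin{proof}
Let $\|\cdot\|$ be the $p$-adic sup norm on the span $\Q^S$ of the coroots. Let $C_c$ be the set of nonzero multiples of $p$-integral vectors congruent to $e_c$, modulo $p$ if $c\in A$ and modulo $p^2$ if $c\in I$. In $C_o$ we also allow vectors congruent modulo $p$ to $e_s+e_o$ or $e_t+e_o$.

Let $\varphi\in C_c$ and $m_{cr}=\infty$, and consider $\varphi\circ r=\varphi-\pair{\varphi,\alpha_r}e_r$. If $(c,r)$ is exceptional, this vector lies in $C_o$ and has norm $\|\varphi\|$. Otherwise $|\pair{\varphi,\alpha_r}|=p^{\epsilon_r}\|\varphi\|$, by Lemma \ref{lem:generic}(1) and (4). Then $\varphi\circ r$ lies in $C_r$ and has norm $p^{\epsilon_r}\|\varphi\|$. Similarly, for $c\in A$, the vector $\varphi\circ Y$ lies in $C_t$ and has norm $p^4\|\varphi\|$.

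An element not conjugate into a free factor is conjugate to some $w$ whose first and last syllables lie in different factors. Let $c$ be a letter of the last syllable. Consecutive steps cannot both be exceptional, so $\|e_c\circ w^j\|\ge p^j$. Hence $w$ has an eigenvalue of $p$-adic absolute value greater than $1$. As $\det w=\pm1$, it has another of absolute value less than $1$. So its fixed space has codimension at least two. The remaining nontrivial elements are the reflections and the conjugates of $Y$, and the fixed space of $Y$ has codimension two.
\end{proof}

\section{Undecidability}\label{s.proof}

We now compute the numbers of Definition \ref{def:tau} for $V_n$. If $u\ne1$ is admissible with last letter $c$, we will write
\[\tau_u=\nu_u\,e_c\varphi_u,\qquad\nu_u\in\Q^\times,\quad\varphi_u\in\Z_{(p)}^S.\]
We put $\nu_1=1$, and $\eta_r=\pair{\varphi_u,\alpha_r}/a_{cr}$ when $m_{cr}=\infty$. We say that $u$ \emph{has shadow} $(c,y)$ if $\varphi_u\equiv y$ modulo $p$ and the class sums. In that case $\eta_r\equiv\bar\eta_r\pmod p$, by Lemma \ref{lem:cartan}(2).

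\subsection{Legal words}
A word is \emph{legal} if it is a directed path in the graph which starts with $o$ and does not use $\omega$. After $o$, it goes around the $i$-th cycle $z_i$ times for each $i$, in some order. It then ends with $x_{i,1}\cdots x_{i,j}$, for some $i$ and some $0\le j<L$. It is \emph{complete} if $j=0$, and then $i$ is arbitrary. Every $z\in\N^k$ comes from a complete word.

\begin{lem}\label{lem:legal}
Let $u$ be legal, with last letter $c$ and with $z,i,j$ as above. There is a tuple $N$ of integer vectors with $\rho^N=\rho(z)$ such that we may take $\nu_u=-p^{1-\ell(u)}$ and
\[\varphi_u=H_N+U_{i,j}(\rho^N)+p\rho^N_{j+1}e_c.\]
In particular $u$ has shadow $(c,\head(c))$. If $u$ is not complete, the only critical letter is $x_{i,j+1}$. If $u$ is complete, the critical letters are the $x_{i,1}$, the letter $\omega$, and the $r\in T\setminus\{c\}$, and
\begin{equation}\label{eq:critical}
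\eta_{x_{i,1}}=-p,\qquad\eta_\omega=p+p^{d+2}(P(z)-n),\qquad\eta_r=p(1-2/a_{cr}).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:step}, $\tau_o=-e_o(e_s+e_t+e_o)$, which is the formula with $N=0$. Suppose the formula holds for $u$, and let $r=x_{i,j+1}$. Lemma \ref{lem:cartan}(1) and (3) give $\eta_r=-p\rho_{j+1}^N$. The word $ur$ does not return, so \eqref{eq:step} gives $\nu_{ur}=\nu_u/p$ and
\[\varphi_{ur}=H_N+U_{i,j}(\rho^N)+\rho_{j+1}^Ne_r=H_N+U_{i,j+1}(\rho^N)+p\rho^N_{j+2}e_r.\]
If $j+1=L$, replace $N$ by $N'$ using \eqref{eq:cycle}. For complete $u$ we have $\varphi_u=H_N+pe_c$, and \eqref{eq:critical} follows from Lemma \ref{lem:cartan}(3)--(5).
\end{proof}

\subsection{The other words}
We say that $u$ has \emph{escaped} if $\varphi_u\equiv e_c\pmod{p^{\epsilon_c}}$ and $|\nu_u|\ge p^2|\nu_{u^-}|$. No letter is critical for such a word. By \eqref{eq:size}, it has $\eta_r\equiv1\pmod p$ whenever $m_{cr}=\infty$. This includes the exceptional pairs, because then $\epsilon_c\ge2$. With Lemma \ref{lem:generic}(2) we obtain the following, for any $u$ which has escaped or has a shadow:
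\begin{equation}\label{eq:units}
\text{if $r\neq r'$ and $r$ is not critical, then $\eta_r$ and $\eta_r+\eta_{r'}$ are units.}
\end{equation}

\begin{prop}\label{prop:escape}
One can choose the $\nu_u$ and $\varphi_u$ so that every admissible $u\ne1$ is legal, or has a shadow of kind (ii), (iii) or (iv), or has escaped. Moreover, $|\nu_{ur}|\ge|a_{cr}\nu_u|$ whenever $ur$ is admissible with last letter $r$ and $c$ is a right descent of $Yu$.
\end{prop}

\begin{proof}
The word $o$ is legal. For $r\in A\setminus\{o\}$ we have
\[\tau_r=e_r(a_{sr}e_t+a_{tr}e_s-a_{sr}a_{tr}e_r),\]
so $r$ has escaped, with $\nu_r=-a_{sr}a_{tr}$. Now let $u\neq1$ end in $c$, and consider $ur$. If $ur$ returns, the correction $\tau_{u^-}$ is $\nu_{u^-}e_r$ times a $p$-integral vector. There are three cases.

\emph{$r$ is critical.} Then $u$ is legal. A right descent of $Yu^-$ meets $c$ at its tail, so $ur$ does not return. Take $\nu_{ur}=a_{cr}\nu_u$. If $ur$ is not legal, then $u$ is complete and $r\in T\cup\{\omega\}$. By \eqref{eq:step} and \eqref{eq:critical}, $\varphi_{ur}\equiv\varphi_u-G_r(e_c)e_r\pmod p$. This gives a shadow of kind (ii) or (iii).

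\emph{$(c,r)$ is exceptional.} Since $c\notin A$, the word $u$ has escaped. Take $\nu_{ur}=-\nu_u$. The correction does not affect $\varphi_{ur}$ modulo $p$, because $|\nu_u|\ge p^2|\nu_{u^-}|$. By \eqref{eq:step}, $\varphi_{ur}\equiv2e_c+e_o$. This is a shadow of kind (iv).

\emph{Otherwise.} Now $\eta_r$ is a unit and $|a_{cr}|=p^{\epsilon_r}$. Take $\nu_{ur}=-\eta_ra_{cr}^2\nu_u$. The last term of \eqref{eq:step} dominates the others, and also the correction, by a factor of at least $p^{\epsilon_r}$. So $ur$ has escaped.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Parts (1) and (2) hold by construction, and $V_n$ is reflection faithful by Proposition \ref{prop:faithful}. We apply Proposition \ref{prop:criterion}, whose conditions are unchanged by extension of scalars.

\emph{The hypotheses.} A rational number of $p$-adic absolute value greater than $1$ is not an algebraic integer. So \eqref{eq:size} deals with $a_{cr}a_{rc}$. Let $q$ be inner. The letter $s$ is never critical, since $g_*$ is not a head. By \eqref{eq:test} and \eqref{eq:units},
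\[|\tau_q(\alpha_s\alpha_t)|=p^6|\nu_q|\ge p^6.\]
If $qr_{\ell+1}$ returns, then $\tau_{q^-}$ is $\nu_{q^-}e_s$ or $\nu_{q^-}e_t$ times a $p$-integral vector. So $|\tau_{q^-}(\alpha_s\alpha_t)|\le p^4|\nu_q|$. By \eqref{eq:dim}, $|\dim(q)|>1$ for every $q$.

It remains to examine $\gamma_{ur}(\alpha_{r'})$ for a symmetric word $urr'u^{-1}$. If $u=1$, it equals $a_{sr}a_{tr'}+a_{sr'}a_{tr}$, which is nonzero by Lemma \ref{lem:generic}(3). So let $u$ end in the letter $c$.

\emph{Suppose $ur$ returns.} Then $r$ is not critical. By \eqref{eq:test}, \eqref{eq:size}, \eqref{eq:units} and Proposition \ref{prop:escape},
\begin{equation}\label{eq:main}
|\tau_u(\alpha_r\alpha_{r'})|=|\nu_ua_{cr}a_{cr'}|\ge|\nu_{u^-}a_{rc}a_{cr}a_{cr'}|\ge p^2|\nu_{u^-}a_{cr'}|.
\end{equation}
By induction and \eqref{eq:size}, we have $|\kappa_{ur}|=|a_{rc}|$. Each $\gamma_u$ lies in the span of the coroots, and we claim that $\|\gamma_u\|\le p^{\epsilon_c}|\nu_{u^-}|$. Indeed, in the recursion for $\gamma_{ur}$ the first term has norm at most $p^{\epsilon_r}|\nu_u|$. The second, if present, has norm at most $p^{\epsilon_c}|\nu_{u^-}|/|a_{rc}|\le p|\nu_u|$ by induction.

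At most one of $(r,c)$ and $(c,r')$ is exceptional, so
\[|\kappa_{ur}^{-1}\gamma_u(\alpha_{r'})|\le\frac{p^{\epsilon_c}p^{\epsilon_{r'}}}{|a_{rc}|}\,|\nu_{u^-}|\le p\,|\nu_{u^-}a_{cr'}|.\]
This is smaller than \eqref{eq:main}, so $\gamma_{ur}(\alpha_{r'})\ne0$.

\emph{Suppose $ur$ does not return.} Then $\gamma_{ur}(\alpha_{r'})=\nu_ua_{cr}a_{cr'}(\eta_r+\eta_{r'})$. By \eqref{eq:units}, this is nonzero unless $r$ and $r'$ are both critical. In that case $u$ is complete, and \eqref{eq:critical} gives the value of $\eta_r+\eta_{r'}$:
\begin{itemize}
\item for two letters of the form $x_{i,1}$, it is $-2p$;
\item for two letters of $T\cup\{\omega\}$, it is congruent to $2p$ modulo $p^2$;
\item for $x_{i,1}$ and a letter $r\in T$, it is $-2p/a_{cr}$;
\item for $x_{i,1}$ and $\omega$, it is $p^{d+2}(P(z)-n)$.
\end{itemize}
Only the last value can vanish. For every complete $u$, the word $u\,x_{1,1}\,\omega\,u^{-1}$ is symmetric, and neither $ux_{1,1}$ nor $u\omega$ returns. Thus the condition of Proposition \ref{prop:criterion} fails exactly when $P(z)=n$ for some $z\in\N^k$.
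\end{proof}

\begin{rem}
A solution $z$ gives the explicit counterexample $Yu\,x_{1,1}\,\omega\,u^{-1}Y$, of length $8+2L(z_1+\cdots+z_k)$. The group $W$ depends only on $k$ and $d$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is an integer polynomial $Q$ such that $n\in\N$ lies in $X$ if and only if $Q(n,z_2,\ldots,z_k)=0$ has a solution in $\N$. Following Putnam \cite{Put}, set
\[P=(z_1+1)\bigl(1-Q(z_1,\ldots,z_k)^2\bigr)-1.\]
Then $P(\N^k)\cap\N=X$, and Theorem \ref{thm:A} gives the first assertion.

Now take $X$ to be non-recursive. This proves (1). Goodness of a single element is decidable, so a computable bound as in (2) would decide $X$. If a theory as in (3) proved the conjecture for every $V_n$ with $n\in\N\setminus X$, then listing its proofs would enumerate $\N\setminus X$. This would again decide $X$.
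\end{proof}

\begin{thebibliography}{EKLP24b}

\bibitem[Dye88]{Dyer} M.~Dyer, \emph{On some generalisations of the Kazhdan--Lusztig polynomials for ``universal'' Coxeter systems}, J. Algebra 116 (1988).

\bibitem[Eli16]{Eli16} B.~Elias, \emph{The two-color Soergel calculus}, Compos. Math. 152 (2016).

\bibitem[EKLP24a]{Leaves} B.~Elias, H.~Ko, N.~Libedinsky and L.~Patimo, \emph{Singular light leaves}, arXiv:2401.03053.

\bibitem[EKLP24b]{Atomic} B.~Elias, H.~Ko, N.~Libedinsky and L.~Patimo, \emph{The atomic Leibniz rule}, arXiv:2407.13128.

\bibitem[EL17]{EL17} B.~Elias and N.~Libedinsky, \emph{Indecomposable Soergel bimodules for universal Coxeter groups}, with an appendix by B.~Webster, Trans. Amer. Math. Soc. 369 (2017).

\bibitem[ERT25]{ERT} B.~Elias, L.~Rogel and D.~Tubbenhauer, \emph{Idempotents, traces, and dimensions in Hecke categories}, arXiv:2507.10061.

\bibitem[ESW13]{ESW} B.~Elias, N.~Snyder and G.~Williamson, \emph{On cubes of Frobenius extensions}, arXiv:1308.5994.

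\bibitem[EW14]{EW14} B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. 180 (2014).

\bibitem[EW16]{EW16} B.~Elias and G.~Williamson, \emph{Soergel calculus}, Represent. Theory 20 (2016).

\bibitem[Fie08]{Fiebig} P.~Fiebig, \emph{The combinatorics of Coxeter categories}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem[Gao19]{Gao} J.~Gao, \emph{The lowest two-sided cell of weighted Coxeter groups of rank 3}, arXiv:1901.00161.

\bibitem[KL79]{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).

\bibitem[Mat70]{Mat} Yu.~Matiyasevich, \emph{Enumerable sets are Diophantine}, Soviet Math. Dokl. 11 (1970).

\bibitem[Put60]{Put} H.~Putnam, \emph{An unsolvable problem in number theory}, J. Symbolic Logic 25 (1960).

\bibitem[Soe07]{Soe07} W.~Soergel, \emph{Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu 6 (2007).

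\bibitem[Wil11]{Wil11} G.~Williamson, \emph{Singular Soergel bimodules}, Int. Math. Res. Not. (2011), no.~20.

\bibitem[Wil17]{Wil17} G.~Williamson, \emph{Schubert calculus and torsion explosion}, J. Amer. Math. Soc. 30 (2017).

\bibitem[Xie17]{Xie} X.~Xie, \emph{The lowest two-sided cell of a Coxeter group with complete graph}, J. Algebra 489 (2017).

\end{thebibliography}

\end{document}
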